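# Ordered Locales Determine Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a globally hyperbolic spacetime of dimension at least three, with a locally Lipschitz metric, is determined up to conformal $C^1$-diffeomorphism by an ordered locale without points: its regular open sets, or its measurable sets modulo null sets. For strongly causal spacetimes the same holds up to closed sets that do not affect the chronological order. Along the way we extend the Hawking–King–McCarthy–Malament theorem to strongly causal Lipschitz metrics, and show that it fails for every Hölder exponent below one.

## 1. Introduction

Causal order is often taken to be the most basic structure of spacetime. In *special relativity* it singles out the Lorentz group [1, 22]. In *general relativity* it is the raw material of causal boundaries [8] and of domain-theoretic models [14]. *Causal set theory* [3] proposes to build gravity from order and counting alone.

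Regions are often taken to be more basic than points. No measurement locates an event exactly, and a wave function does not notice a set of measure zero. Heunen and van der Schaaf combined the two ideas in their *ordered locales* [10], which have since been developed into a point-free causality theory [11, 19, 20].

These programmes rest on a theorem of Hawking, King and McCarthy [9] and Malament [13]: an isomorphism between the chronological orders of smooth distinguishing spacetimes of dimension at least three is a conformal diffeomorphism. But that theorem starts from points. The locales of regular open sets and of measurable sets modulo null sets have none, so the functor of points of [10] sends them to the empty space. The theorem also starts from a smooth metric. Thin shells and impulsive waves only have Lipschitz metrics, for which there is no exponential map and light rays can branch. How much geometry does the order on regions determine when neither points nor smoothness are available?

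We show that it determines the topology, the differentiable structure and the conformal metric, provided the metric is locally Lipschitz. For globally hyperbolic spacetimes, isomorphisms of either pointless ordered locale correspond exactly to conformal $C^1$-diffeomorphisms. For strongly causal spacetimes, the only information lost is the presence of holes that do not affect chronology (Theorem 7.1). The regularity assumption is sharp in the Hölder and Sobolev scales: there are globally hyperbolic metrics, of class $W^{1,p}_{\mathrm{loc}}$ for every finite $p$, that have the same ordered locales but are not conformally diffeomorphic (Theorem 8.1).

The closest earlier results are the following.

- *Points.* Van der Schaaf [19] identifies the indecomposable past sets of [8] as the points of a locale of futures. These include ideal points as well as events. Martin and Panangaden [14] recover the topology of a smooth globally hyperbolic spacetime from a countable dense set of events.
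- *Regularity.* Braun [5] proves regularity of maps that preserve the time separation of strongly causal $C^{k,\alpha}$ metrics, assuming they are locally bi-Lipschitz, and asks whether that assumption can be dropped. For bijections in dimension at least three, we show that it can when $k+\alpha\geq1$ and cannot otherwise. In the first case it suffices to preserve the order.
- *Causal sets.* Braun [4] proves a weak form of a conjecture of Bombelli [2]: random finite suborders determine a smooth, causally continuous, future chronocomplete spacetime. He raises the case of nonsmooth metrics. Madsen [12] proves a finite version under curvature bounds. We obtain results of both kinds for Lipschitz metrics.

The article is organised as follows. Section 2 estimates how causal relations react to moving their endpoints, and Section 3 introduces the ordered locales of a spacetime. Section 4 proves that order isomorphisms are Lipschitz, and Section 5 that they are continuously differentiable. Section 6 recovers points, and Section 7 combines these results. Section 8 gives the counterexample, Section 9 the applications to causal sets, and Section 10 some open questions.

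## 2. Spacetimes

We begin with the local causality theory of Lipschitz metrics.

**Definition 2.1.** A *spacetime* is a second countable Hausdorff smooth manifold of dimension $n\geq3$, not necessarily connected, with a time-oriented, locally Lipschitz Lorentzian metric $g$ of signature $(-,+,\dots,+)$.

Causal vectors are always future directed, and include zero. A *causal curve* is a locally Lipschitz curve whose velocity is causal almost everywhere. Write $x\leq y$ if a causal curve runs from $x$ to $y$. Write $x\ll y$ if $(x,y)$ lies in the interior of the relation $\leq$, and $x\to y$ if it lies in the boundary. Put $I^+(x)=\{y\mid x\ll y\}$ and $I^-(x)=\{y\mid y\ll x\}$, and extend this notation to sets by taking unions. For Lipschitz metrics, $x\ll y$ holds exactly when a piecewise smooth timelike curve runs from $x$ to $y$ [7, 15].

A set is *causally convex* if it contains $y$ whenever it contains $x$ and $z$ with $x\leq y\leq z$. A spacetime is *strongly causal* if its causally convex open sets form a base. It is *globally hyperbolic* if moreover $\leq$ is closed and has compact intervals. A *conformal diffeomorphism* is a $C^1$-diffeomorphism whose derivative maps causal cones onto causal cones. Equivalently, it preserves the time orientation, and the metric up to a positive continuous factor.

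Write points of $\mathbb R^n$ as $x=(x^0,\mathbf x)$, put $e=(1,\mathbf 0)$, and let $B_r$ be the open Euclidean ball of radius $r$ about $0$.

**Definition 2.2.** Let $0<\delta\leq1/100$. A *$\delta$-model* is a spacetime structure on $\mathbb R^n$ whose causal cone at $x$ is $\{v\mid v^0\geq|\mathbf v|+E(x,\mathbf v)\}$, where $E(x,\mathbf 0)=0$ and
$$|E(x,\mathbf v)-E(y,\mathbf w)|\leq\delta|\mathbf v-\mathbf w|+\delta|x-y||\mathbf v|.\tag{1}$$

Dilating a $\delta$-model by a factor at least one gives another. In any $\delta$-model,
$$y^0-x^0\geq(1+\delta)|\mathbf y-\mathbf x|\implies x\leq y\implies y^0-x^0\geq(1-\delta)|\mathbf y-\mathbf x|,\tag{2}$$
$$v\text{ is causal at }x\implies v+\delta|x-y||v|e\text{ is causal at }y.\tag{3}$$
A causal curve parametrised by time has velocity $(1,\mathbf v)$ with $|\mathbf v|\leq1+2\delta$. Uniform limits of such curves are causal, because the cones are convex and vary continuously. So the order of a model is closed, by the Arzelà–Ascoli theorem.

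**Lemma 2.3.** *For every $\delta$, each point of a spacetime is the centre of a chart onto $B_1$ in which the cones are those of a $\delta$-model. If the spacetime is strongly causal, then its order agrees with that of the model on a smaller neighbourhood.*

*Proof.* Choose coordinates in which $g(0)$ is the Minkowski metric and $e$ is future directed. Restrict $g$ to $\overline{B_r}$, extend it by composing with the radial retraction, and rescale the ball to unit size. The resulting matrix function is $O(r)$-close to the Minkowski metric and has Lipschitz constant $O(r)$. For $G$ near the Minkowski metric, the positive root $v^0$ of $G(v,v)=0$ is homogeneous in $\mathbf v$, and smooth in $G$ and $\mathbf v\neq\mathbf 0$. This gives (1) for small $r$.

For the second claim take a causally convex neighbourhood inside $B_{1/10}$. Causal curves between its points stay in $B_1$, both in the spacetime and, by (2), in the model. ∎

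The next lemma is a quantitative form of the deformation argument behind the push-up principle of Chruściel and Grant [7].

**Lemma 2.4.** *In a $\delta$-model:*

(a) *If $x\leq y$, $y^0-x^0\leq10$ and $s\geq0$, then $x-2se\leq y-se$.*

(b) *Let $x\to y$ with $\frac12\leq|\mathbf y-\mathbf x|\leq2$. Let $\mathbf n$ be the unit vector along $\mathbf y-\mathbf x$, and put $\ell(w)=w^0-\mathbf n\cdot\mathbf w$. If $\rho=|a|+|b|\leq\delta$ and $\ell(b-a)>40\sqrt\delta\,\rho$, then $x+a\ll y+b$.*

*Proof.* When $x\leq y$, let $\gamma$ be a causal curve from $x$ to $y$ with velocity $(1,\mathbf v)$, defined on $[0,T]$ where $T=y^0-x^0$.

For (a) we may assume $T>0$. Add $(-2s+st/T)e$ to $\gamma(t)$. The time component of the velocity grows by at least $s/10$, whereas $E$ changes by at most $4\delta s$. So the new curve is causal.

For (b), put $d=|\mathbf y-\mathbf x|$. By (2), the given data satisfy the open conditions
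$$\tfrac13<d<3,\qquad T<(1+2\delta)d,\qquad\rho<2\delta,\qquad\ell(b-a)>40\sqrt\delta\,\rho.$$
Moreover $(x,y)$ is a limit of related pairs. It therefore suffices to prove $x+a\leq y+b$ whenever these conditions hold and $x\leq y$.

In that case $\frac14\leq T\leq4$. Since $\int\mathbf v=d\,\mathbf n$,
$$\int_0^T|\mathbf v-\mathbf n|^2\leq(1+2\delta)^2T+T-2d\leq9\delta T.$$
Put $\mathbf m=(\mathbf b-\mathbf a)/T$ and $\beta=2|\mathbf m||\mathbf v-\mathbf n|$. Then $|\mathbf m|\leq\rho/T\leq4\rho$, and $\int\beta\leq6\sqrt\delta\,\rho$ by Cauchy–Schwarz. Define a path $\zeta$ from $a$ to $b$ by
$$\dot\zeta=(\mathbf n\cdot\mathbf m+\beta+\lambda,\ \mathbf m),\qquad\lambda T=\ell(b-a)-\int_0^T\beta.$$
We have $34\sqrt\delta\,\rho\leq\lambda T\leq2\rho$, and hence $|\zeta|\leq6\rho$.

Convexity of the norm, together with the inequality $\big|\mathbf w/|\mathbf w|-\mathbf n\big|\leq2|\mathbf w-\mathbf n|$ for $\mathbf w=\mathbf v+\mathbf m$, gives
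$$|\mathbf v+\mathbf m|-|\mathbf v|\leq\mathbf n\cdot\mathbf m+\beta+2|\mathbf m|^2.$$
By (1), the curve $\gamma+\zeta$ is therefore causal as soon as $\lambda\geq2|\mathbf m|^2+\delta|\mathbf m|+2\delta|\zeta|$. The right-hand side is at most $80\delta\rho\leq8\sqrt\delta\,\rho\leq\lambda$. ∎

We record the known push-up principle in the form we need.

**Corollary 2.5.** *In a spacetime, $z\ll x\leq y$ and $z\leq x\ll y$ each imply $z\ll y$. Every point $x$ lies in the closures of $I^+(x)$ and $I^-(x)$.*

*Proof.* The last claim follows from (2). For the first, it suffices to show that if $x\leq y$, then every neighbourhood of $x$ contains a point lying below a whole neighbourhood of $y$. If a causal curve from $x$ to $y$ stays in a chart of Lemma 2.3, take $x-2se$: for small $s$ the curve constructed in Lemma 2.4(a) also stays in the chart. In general, subdivide the curve and iterate. The remaining implication follows by reversing time. ∎

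Hence the upset and downset of an open set $O$ are $I^+(O)$ and $I^-(O)$, so spacetimes have *open cones* in the sense of [10]. In a strongly causal spacetime the *diamonds* $I^+(a)\cap I^-(b)$ form a base. In Sections 3–7, $M$ and $N$ denote strongly causal spacetimes.

## 3. Ordered locales

This section attaches three ordered locales to a spacetime. An *ordered locale* [10] is a frame, whose inclusion order we write $\sqsubseteq$, with a preorder $\trianglelefteq$ such that $A_i\trianglelefteq B_i$ for all $i$ implies $\bigvee A_i\trianglelefteq\bigvee B_i$. By an *isomorphism* we mean a frame isomorphism that preserves and reflects $\trianglelefteq$.

All three are built around the lattice $\operatorname{Fut}M$ of open upsets of $M$, the locale of futures of [19]. Write $\neg U=M\setminus\overline U$.

**Lemma 3.1.** *Let $U\in\operatorname{Fut}M$.*

(a) *$x\in\overline U$ if and only if $I^+(x)\subseteq U$.*

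(b) *$U$ is regular open and its boundary is null. The map $\neg$ is an order-reversing bijection from $\operatorname{Fut}M$ onto the open downsets.*

(c) *If $D\subseteq M$ is dense, then $U\mapsto U\cap D$ is an isomorphism from $\operatorname{Fut}M$ onto $\{A\subseteq D\mid A=I^+(A)\cap D\}$.*

*Proof.* (a) If $x\in\overline U$ and $x\ll y$, then $I^-(y)$ meets $U$, so $y\in U$. The converse holds because $x\in\overline{I^+(x)}$.

(b) An interior point of $\overline U$ is chronologically preceded by a point of $\overline U$, so it lies in $U$ by (a). Also by (a), no two boundary points are chronologically related. So in a chart of Lemma 2.3 the boundary meets each line parallel to $e$ at most once, and is null. By (a) and push-up, $\overline U$ is an upset, so $\neg U$ is a downset. Regularity and time reversal give the bijection.

(c) If $x\in U$, the nonempty open set $I^-(x)\cap U$ meets $D$. Hence $U=I^+(U\cap D)$, and $A\mapsto I^+(A)$ is the inverse map. ∎

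**Definition 3.2.** Consider the following frames:

- $\mathcal OM$, the open subsets of $M$;
- $\mathcal RM$, the regular open subsets of $M$;
- $\mathcal BM$, the Borel subsets of $M$ modulo null sets.

For an element $A$ of any of them, let $\operatorname{supp}A$ be the closed set of points all of whose neighbourhoods meet $A$ in positive measure. Put ${\uparrow}A=I^+(\operatorname{supp}A)$ and ${\downarrow}A=I^-(\operatorname{supp}A)$, and define
$$A\trianglelefteq B\iff B\sqsubseteq{\uparrow}A\ \text{ and }\ A\sqsubseteq{\downarrow}B.$$

On open sets this is the Egli–Milner order of [10]. The frames $\mathcal RM$ and $\mathcal BM$ are atomless Boolean algebras, so as locales they have no points.

**Lemma 3.3.** *Each of $\mathcal OM$, $\mathcal RM$ and $\mathcal BM$ is an ordered locale containing $\operatorname{Fut}M$. A frame isomorphism from one of them to the corresponding frame of $N$ is an isomorphism of ordered locales if and only if it maps $\operatorname{Fut}M$ onto $\operatorname{Fut}N$.*

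*Proof.* For $U\in\operatorname{Fut}M$, Lemma 3.1 gives
$$A\sqsubseteq U\iff\operatorname{supp}A\subseteq\overline U\iff{\uparrow}A\subseteq U.$$
So $\operatorname{Fut}M$ embeds in each frame, and ${\uparrow}A$ is its least element above $A$. The same holds for ${\downarrow}A$ and open downsets. Thus $\uparrow$ and $\downarrow$ are closure operators, which makes $\trianglelefteq$ a preorder compatible with joins.

The element ${\uparrow}A$ is the largest $B$ with $A\trianglelefteq B$, so $\trianglelefteq$ determines $\operatorname{Fut}M$. Conversely, $\neg U$ is the pseudocomplement of $U$ in each frame. So $\operatorname{Fut}M$ determines both closure operators, and hence $\trianglelefteq$. ∎

Some information is lost in passing to $\operatorname{Fut}M$.

**Definition 3.4.** A closed nowhere dense set $H\subseteq M$ is *invisible* if the relation $\ll$ of the spacetime $M\setminus H$ is the restriction of that of $M$. A *partial equivalence* from $M$ to $N$ is a conformal diffeomorphism $h\colon M\setminus H\to N\setminus K$ whose *exceptional sets* $H$ and $K$ are invisible. It is *maximal* if no other partial equivalence extends it.

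By Lemma 3.1(c), a partial equivalence *induces* an isomorphism $\Psi\colon\operatorname{Fut}M\to\operatorname{Fut}N$, characterised by $h(U\setminus H)=\Psi U\setminus K$. Any extension of $h$ induces the same isomorphism.

**Example 3.5.** A point of Minkowski space is invisible, since timelike curves can be perturbed to avoid it. Deleting it changes neither $\mathcal RM$ nor $\mathcal BM$.

## 4. Lipschitz continuity

This section and the next study a homeomorphism $f\colon M\to N$ with $p\leq q\iff f(p)\leq f(q)$. The dimensions of $M$ and $N$ agree by invariance of domain.

The idea is that the stretching of $f$ at a point is bounded by its stretching at two points of the past light cone. Applying this twice, we may choose the points of comparison freely in open sets. Hawking's argument for smooth metrics [9] also transports regularity along light rays. Ours uses no geodesics.

Call a pair $(y_1,y_2)$ in a $\delta$-model a *fork below* $x$ if $y_i\to x$ and $\frac12\leq|\mathbf x-\mathbf y_i|\leq2$ for both $i$, and the unit vectors $\mathbf n_i$ along $\mathbf x-\mathbf y_i$ satisfy $|\mathbf n_1+\mathbf n_2|\leq\frac32$.

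**Lemma 4.1.** *There are nonempty open sets $Z_0,Z_1,Z_2\subseteq B_5$, with $0\in Z_0$, such that the following holds in every $\delta$-model with $\delta$ small enough. For all $x\in Z_0$, $z_1\in Z_1$ and $z_2\in Z_2$ there is a fork $(y_1,y_2)$ below $x$, lying in $B_5$, such that $(z_1,z_2)$ is a fork below both $y_1$ and $y_2$.*

*Proof.* In Minkowski space the following points of $\mathbb R^3\times\{0\}$ form such a configuration, with all inequalities strict:
$$\hat x=0,\qquad\hat y_{1,2}=(-1,\pm1,0),\qquad\hat z_{1,2}=(-1-\sqrt2,0,\pm1).$$

Let $\Phi(x,y)$ be the signed distance in $\mathbb R^{2n}$ from $(x,y)$ to the boundary of the relation $\leq$, positive inside. It is continuous, and vanishes exactly when $x\to y$. By (2), as $\delta\to0$ it converges to the corresponding Minkowski function $\Phi_0$, locally uniformly and uniformly over all models. Near a pair of distinct null related points, $2\Phi_0(x,y)=y^0-x^0-|\mathbf y-\mathbf x|$.

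The map $y\mapsto2\big(\Phi_0(y,\hat x),\Phi_0(\hat z_1,y),\Phi_0(\hat z_2,y)\big)$ on $\mathbb R^3\times\{0\}$ vanishes at $\hat y_1$. Its derivative there has the independent rows
$$(-1,-1,0),\qquad(1,-1/\sqrt2,1/\sqrt2),\qquad(1,-1/\sqrt2,-1/\sqrt2).$$
By the Brouwer degree, every continuous map uniformly close to it has a zero close to $\hat y_1$. The same holds at $\hat y_2$ by symmetry. Apply this to $y\mapsto2\big(\Phi(y,x),\Phi(z_1,y),\Phi(z_2,y)\big)$, taking for $Z_0,Z_1,Z_2$ small balls about $\hat x,\hat z_1,\hat z_2$. ∎

Fix $\delta$ small enough for Lemma 4.1, with $40\sqrt\delta\leq1/12$, and fix a point of $M$. By Lemma 2.3, near that point $f$ is an order isomorphism between open neighbourhoods of $0$ in two $\delta$-models, with $f(0)=0$ and domain inside $B_1$. Being a homeomorphism, it also preserves and reflects $\ll$. After dilating the target, its image contains $\overline{B_5}$.

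For $x\in\overline{B_5}$ and small $s>0$ put
$$w_x(s)=f\big(f^{-1}(x)+se\big)-x.$$
This tends to $0$ with $s$, uniformly in $x$. By (2), the vector $w=w_x(s)$ satisfies
$$|\mathbf w|\leq1.011\,w^0,\qquad|w|\leq1.43\,w^0.\tag{4}$$

**Lemma 4.2.** *There is $s_0>0$ such that, whenever $s\leq s_0$ and $(y_1,y_2)$ is a fork below $x$ with all three points in $B_5$,*
$$|w_x(s)|\leq25\max_i|w_{y_i}(2s)|.$$

*Proof.* Choose $s_0$ so that all vectors $w_x(s)$ with $s\leq2s_0$ are defined and have norm at most $\delta/2$. Put $b=w_x(s)$ and $\ell_i(w)=w^0-\mathbf n_i\cdot\mathbf w$. By (4),
$$\ell_1(b)+\ell_2(b)\geq2b^0-\tfrac32|\mathbf b|\geq\tfrac13|b|.$$
Choose $i$ with $\ell_i(b)\geq|b|/6$, and put $a=w_{y_i}(2s)$, $p=f^{-1}(x)$ and $q=f^{-1}(y_i)$.

Suppose $y_i+a\ll x+b$. Then $q+2se\ll p+se$. Applying Lemma 2.4(a) in the source to all nearby pairs gives $q\ll p$. So $y_i\ll x$, contradicting $y_i\to x$.

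Lemma 2.4(b) in the target therefore yields $\ell_i(b-a)\leq(|a|+|b|)/12$. Hence $|b|/6\leq2|a|+(|a|+|b|)/12$, that is, $|b|\leq25|a|$. ∎

**Proposition 4.3.** *The maps $f$ and $f^{-1}$ are locally Lipschitz.*

*Proof.* For $i=1,2$, take a segment parallel to $e$ in the open set $f^{-1}(Z_i)$. The time component of $f$ is increasing along it, so by Lebesgue's theorem it has a finite derivative somewhere. By (4), there are thus $z_i\in Z_i$ and a constant $L$ with $|w_{z_i}(s)|\leq Ls$ for all small $s$. Lemma 4.1 and two applications of Lemma 4.2 give
$$|w_x(s)|\leq625\max_i|w_{z_i}(4s)|\leq2500Ls$$
for all $x\in Z_0$ and all $s$ below a bound independent of $x$.

Now let $p,q$ be close to $0$, and put $d=|p-q|$. By (2), both points lie between $p-2de$ and $p+2de$. So $f(p)$ and $f(q)$ lie between $x=f(p-2de)$ and $x+w_x(4d)$. By (2) again, $|f(p)-f(q)|\leq3|w_x(4d)|\leq30000Ld$. The same argument applies to $f^{-1}$. ∎

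## 5. Differentiability

This section improves Lipschitz continuity to continuous differentiability. Translations of the source are approximate causal symmetries. We conjugate them by $f$, and show that their generators satisfy a *linear* elliptic system.

We continue to work in two models, and shrink the domain so that $f$ is bi-Lipschitz.

**Lemma 5.1.** *If $f$ is differentiable at $p$, then $Df(p)$ maps the causal cone at $p$ onto the causal cone at $f(p)$.*

*Proof.* If $v$ is timelike at $p$, then $p\leq p+sv$ for small $s>0$. So a causal curve of Euclidean length $O(s)$ runs from $f(p)$ to $f(p+sv)$. By (3) and convexity, $f(p+sv)-f(p)$ is within $O(s^2)$ of the cone at $f(p)$. Hence $Df(p)v$ is causal, and by continuity $Df(p)$ maps one cone into the other. Since $f$ is bi-Lipschitz, $Df(p)$ is invertible and its inverse is the derivative of $f^{-1}$, to which the same argument applies. ∎

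Let $g'$ be the metric of the target, and $k$ a Lipschitz future directed null vector field for it. Put $\theta=-g'(k,\cdot)$. This form is nonnegative on causal vectors and vanishes on $k$. For a vector field $V$ put
$$P_kV=\theta_\mu k^\nu\partial_\nu V^\mu.$$
The coefficients are Lipschitz, so for bounded measurable $V$ this defines the distribution $\psi\mapsto-\int V^\mu\partial_\nu(\psi\,\theta_\mu k^\nu)$.

**Lemma 5.2.** *Let $a\in\mathbb R^n$ and $W=(\partial_af)\circ f^{-1}$. Then $P_kW$ is a locally bounded function.*

*Proof.* On a small ball in the target, define $\phi_s(x)=f(f^{-1}(x)+sa)$ for small $s$ of either sign. These maps are uniformly Lipschitz. The fields $V_s=(\phi_s-\mathrm{id})/s$ are uniformly bounded, and converge to $W$ almost everywhere as $s\to0$.

Fix $s$. For almost every $x$, the map $f$ is differentiable at both $p=f^{-1}(x)$ and $p+sa$, and then
$$D\phi_s(x)\,k(x)=Df(p+sa)\,v,\qquad\text{where } v=Df(p)^{-1}k(x).$$
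The vector $v$ is uniformly bounded, and causal at $p$ by Lemma 5.1. By (3) it is within $O(|s|)$ of the cone at $p+sa$. So $D\phi_s(x)k(x)$ is within $O(|s|)$ of the cone at $\phi_s(x)$, and by (3) within $O(|s|)$ of the cone at $x$. Applying $\theta$ at $x$ and using $\theta(k)=0$ gives
$$s\,P_kV_s=\theta(D\phi_s\,k)\geq-C|s|$$
almost everywhere, with $C$ independent of $s$.

By dominated convergence $P_kV_s\to P_kW$ as distributions. Letting $s$ decrease to $0$ gives $P_kW\geq-C$. Letting $s$ increase to $0$ gives $P_kW\leq C$. ∎

The next lemma is a Lorentzian version of the conformal Korn inequality; compare [17].

**Lemma 5.3.** *Let $W$ be a bounded measurable vector field such that $P_kW$ is locally bounded for every $k$ as above. Then $W\in W^{1,p}_{\mathrm{loc}}$ for all $1<p<\infty$.*

*Proof.* Fix a point $x_0$. Since $n\geq3$, a hyperplane meets the sphere of null directions in a nowhere dense set. We can therefore choose future null vectors $k_1,\dots,k_{2n-1}$ at $x_0$, any $n$ of which are independent. Extend them to Lipschitz null fields by keeping their spatial parts constant, and let $P=(P_{k_j})_j$.

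Let $P^0$ be $P$ with its coefficients frozen at $x_0$. Its symbol at a covector $\xi$ is $w\mapsto\big(\xi(k_j)\,\theta_j(w)\big)_j$. If $\xi$ and $w$ are nonzero, each factor vanishes for at most $n-1$ indices. So the symbol is injective, and has a left inverse that is smooth and homogeneous of degree $-1$ for $\xi\neq0$. Smooth Fourier multipliers homogeneous of degree zero are bounded on $L^p$ [21, Chapter IV]. Hence
$$\|\nabla V\|_p\leq C_p\|P^0V\|_p\qquad\text{for }V\in C_c^\infty.$$
The coefficients of $P$ are continuous. So the same estimate holds for $P$, with constant $2C_p$, when $V$ is supported in a small enough ball about $x_0$.

Let $\eta_\varepsilon$ be a standard mollifier and $W_\varepsilon=\eta_\varepsilon*W$. For a Lipschitz coefficient $c$,
$$\big(c\,\partial W_\varepsilon-\eta_\varepsilon*(c\,\partial W)\big)(x)=\int\big(c(x)-c(y)\big)\,\partial\eta_\varepsilon(x-y)\,W(y)\,dy+\big(\eta_\varepsilon*(W\partial c)\big)(x),$$
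which is bounded independently of $\varepsilon$. Hence so is $PW_\varepsilon$ near $x_0$. Apply the estimate to $\chi W_\varepsilon$ for a cutoff function $\chi$, and let $\varepsilon\to0$. ∎

**Theorem 5.4.** *A homeomorphism $f\colon M\to N$ that preserves and reflects $\leq$ is a conformal diffeomorphism. It is of class $W^{2,p}_{\mathrm{loc}}$ for every finite $p$.*

*Proof.* By Proposition 4.3 and Lemmas 5.2 and 5.3, each $(\partial_af)\circ f^{-1}$ lies in $W^{1,p}_{\mathrm{loc}}$. Composition with a bi-Lipschitz map preserves this space, so $\partial_af\in W^{1,p}_{\mathrm{loc}}$. Taking $p>n$ shows that $f$ is $C^1$, and likewise $f^{-1}$. Lemma 5.1 now applies at every point. ∎

Every spacetime is locally strongly causal. So, without any causality condition, a homeomorphism that preserves unparametrised causal curves in both directions is a conformal diffeomorphism.

## 6. Points

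This section constructs a map of points from a lattice isomorphism
$$\Psi\colon\operatorname{Fut}M\to\operatorname{Fut}N,$$
which we fix throughout. A *cell* is a set $C=U\cap\neg V$ with $U,V\in\operatorname{Fut}M$. Cells are regular open and causally convex. By Lemma 3.1(b) they include all open upsets and all diamonds, so they form a base.

**Lemma 6.1.** *The assignment $C=U\cap\neg V\mapsto C'=\Psi U\cap\neg\Psi V$ is a well-defined bijection between the cells of $M$ and those of $N$. It preserves inclusions, finite intersections and the empty cell.*

*Proof.* We have $C_1\cap C_2=(U_1\cap U_2)\cap\neg(V_1\cup V_2)$. By regularity this is empty if and only if $U_1\cap U_2\subseteq V_1\cup V_2$, a condition that $\Psi$ preserves and reflects. Because cells form a base of regular open sets, $C_1\subseteq C_2$ holds if and only if every cell disjoint from $C_2$ is disjoint from $C_1$. So inclusions, and in particular equalities, are preserved and reflected. ∎

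Write $V\lhd U$ if every family in $\operatorname{Fut}M$ whose union contains $U$ has a member containing $V$. This is Raney's totally below relation [16], and $\Psi$ preserves it. Since $U=\bigcup_{b\in U}I^+(b)$,
$$V\lhd U\iff V\subseteq I^+(b)\text{ for some }b\in U.\tag{5}$$

Call a cell *small* if it lies in a compact set on which $\leq$ is closed. By Lemma 2.3, small cells form a base. As in [4, 8], we obtain points as limits of monotone sequences.

**Lemma 6.2.** *Let $x$ lie in a cell $C$ such that $C'$ is small. There is a unique $h(x)\in N$ with $I^+(h(x))=\Psi I^+(x)$, and it lies in $C'$.*

*Proof.* Write $C=U\cap\neg V$. If $y\ll z$ in $C$, then $I^+(z)\lhd I^+(y)$. So (5) gives a point $b$ with
$$b\in\Psi I^+(y),\qquad\Psi I^+(z)\subseteq I^+(b).$$
This point lies in $\Psi U$. If it lay in $\overline{\Psi V}$, Lemma 3.1(a) would give $I^+(z)\subseteq V$ and so $z\in\overline V$. Hence $b\in C'$.

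Choose $a\ll x$ in $C$, and a sequence $x_1\gg x_2\gg\cdots$ in $C\cap I^+(x)$ converging to $x$. Applying the construction to $x_{j+1}\ll x_j$ gives $b_j\in C'$, and applying it to $a\ll x$ gives $c\in C'$. Then
$$c\ll b_{j+1}\ll b_j,\qquad\bigcup_jI^+(b_j)=\bigcup_j\Psi I^+(x_j)=\Psi I^+(x).$$
Because $C'$ is small, the sequence $(b_j)$ has a cluster point $b$ with $c\leq b\leq b_j$ for all $j$. Causal convexity gives $b\in C'$. Push-up and openness of $\ll$ give $I^+(b)=\bigcup_jI^+(b_j)$.

For uniqueness, suppose $I^+(\tilde b)=I^+(b)$. Let $O$ be a causally convex neighbourhood of $b$, and pick $z\in O\cap I^+(b)$. Points $y\gg\tilde b$ close to $\tilde b$ satisfy $b\ll y\ll z$, so they lie in $O$. Thus $\tilde b\in\overline O$ for every such $O$, and $\tilde b=b$. ∎

Let $M_0$ be the union of the cells $C$ for which $C'$ is small, and $N_0$ the union of the cells $C'$ for which $C$ is small.

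**Proposition 6.3.** *The map $h$ is a partial equivalence $M_0\to N_0$. It induces $\Psi$, and extends every partial equivalence that induces $\Psi$. If $N$ is globally hyperbolic, then $M_0=M$.*

*Proof.* The open set $M_0$ is dense, because every nonempty cell of $N$ contains a nonempty small cell. So is $N_0$.

Let $x\in C$ with $C'$ small, and let $D$ be any cell containing $x$. Lemma 6.2 for $C\cap D$ gives $h(x)\in D'$. Taking $D$ small shows $h(x)\in N_0$. By symmetry and uniqueness, $h\colon M_0\to N_0$ is a bijection with
$$x\in D\iff h(x)\in D'\qquad\text{for every cell }D.\tag{6}$$
So $h$ is a homeomorphism. Taking $D=I^+(y)$ shows that it preserves and reflects the relations $\ll$ of $M$ and $N$.

Every point of $M_0$ lies in a cell $C$ such that $C$ and $C'$ are both small, and then $h(C)=C'$. In a small cell, closedness of the order gives $x\leq y\iff I^+(y)\subseteq I^+(x)$. So $h\colon C\to C'$ is an order isomorphism. By causal convexity, the restricted orders are those of $C$ and $C'$ as spacetimes. Theorem 5.4 shows that $h$ is a conformal diffeomorphism.

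Next we show that $N\setminus N_0$ is invisible; the case of $M\setminus M_0$ is symmetric. Suppose $h(x)\ll h(y)$ in $N$, so that $x\ll y$. Subdividing a causal curve gives a chain $x\leq z_1\leq\dots\leq z_m\ll y$ in which consecutive points share a small cell. Starting from the top, replace each $z_i$ by a sufficiently close point of $M_0\cap I^+(z_i)$. By push-up, this yields a chain
$$x=x_0\ll x_1\ll\dots\ll x_{m+1}=y$$
in $M_0$, where $x_i$ and $x_{i+1}$ share a small cell $C_i$. Now $h(x_i)\ll h(x_{i+1})$, and both points lie in the causally convex set $C_i'\subseteq N_0$. So a causal curve inside $N_0$ runs from $h(x)$ to $h(y)$. The same holds for all nearby pairs, so $h(x)\ll h(y)$ in $N_0$.

Thus $h$ is a partial equivalence, and it induces $\Psi$ by (6). Let $h_1$ be another one that induces $\Psi$. As a homeomorphism between open sets it respects closures, so it satisfies (6) on its domain. For $x$ in that domain, choosing $D'$ small around $h_1(x)$ shows $x\in M_0$. Then $h(x)$ and $h_1(x)$ lie in the same cells, and are equal.

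Finally, let $N$ be globally hyperbolic, and take $a,b\in M$. Since $I^+(a)\lhd M$, (5) gives $\Psi I^+(a)\subseteq I^+(a')$ for some $a'\in N$. The map $\neg\Psi\neg$ is an isomorphism between the lattices of open downsets, so by time reversal $\neg\Psi\neg I^-(b)\subseteq I^-(b')$ for some $b'\in N$. Hence the image of the diamond $I^+(a)\cap I^-(b)$ lies in a compact interval, and is small. Diamonds cover $M$, so $M_0=M$. ∎

## 7. The reconstruction

We can now describe all isomorphisms between the ordered locales of two spacetimes.

**Theorem 7.1.** *Let $M$ and $N$ be strongly causal spacetimes of dimension at least three with locally Lipschitz metrics. Taking images of regions gives bijections between:*

(a) *conformal diffeomorphisms $M\to N$, and isomorphisms of ordered locales $\mathcal OM\to\mathcal ON$;*

(b) *maximal partial equivalences from $M$ to $N$, isomorphisms of ordered locales $\mathcal RM\to\mathcal RN$, and lattice isomorphisms $\operatorname{Fut}M\to\operatorname{Fut}N$;*

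(c) *maximal partial equivalences whose exceptional sets are null, and isomorphisms of ordered locales $\mathcal BM\to\mathcal BN$.*

*If $M$ and $N$ are globally hyperbolic, then every one of these isomorphisms comes from a unique conformal diffeomorphism $M\to N$.*

*Proof.* By Proposition 6.3, lattice isomorphisms $\Psi$ correspond bijectively to maximal partial equivalences $h$.

An isomorphism $\Theta$ between ordered locales of any of the three kinds restricts to some $\Psi$, by Lemma 3.3. It preserves pseudocomplements, so it sends each cell $C$ to $C'$. Cells generate $\mathcal OM$ and $\mathcal RM$ under joins, and $\mathcal BM$ under countable joins and complements. So $\Psi$ determines $\Theta$, and it remains to decide when $\Psi$ extends.

Intersecting with a dense open set is an isomorphism on regular open sets. So $h$ always gives a frame isomorphism $\mathcal RM\to\mathcal RN$ extending $\Psi$. It gives one for $\mathcal O$ if the exceptional sets are empty. Being a $C^1$-diffeomorphism, it gives one for $\mathcal B$ if they are null. These are isomorphisms of ordered locales by Lemma 3.3.

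Conversely, countably many small cells $C_i'$ cover $N$. If $\Theta$ exists, then the cells $C_i\subseteq M_0$ have the top element as their join. So $M\setminus M_0$ is empty in case (a) and null in case (c), and likewise $N\setminus N_0$.

The last claim is Proposition 6.3 applied to $\Psi$ and $\Psi^{-1}$. ∎

For smooth metrics the maps obtained are smooth, by the classical theorem [9, 13]. Recall that the *time separation* $\tau(x,y)$ is the supremum of the Lorentzian lengths of causal curves from $x$ to $y$, and is zero if there are none.

**Corollary 7.2.** *A bijection $f\colon M\to N$ that preserves and reflects $\ll$ is a conformal diffeomorphism, of class $W^{2,p}_{\mathrm{loc}}$ for every finite $p$. A bijection that preserves $\tau$ is moreover an isometry.*

*Proof.* Diamonds form a base, so $f$ is a homeomorphism. It therefore induces an isomorphism of ordered locales $\mathcal OM\to\mathcal ON$, and Theorems 7.1(a) and 5.4 apply.

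A causal curve of positive length has a timelike derivative somewhere, so it contains two chronologically related points. By push-up, $\tau(x,y)>0$ is therefore equivalent to $x\ll y$. So a bijection preserving $\tau$ is conformal. For timelike $v$, strong causality and comparison with constant metrics give $\tau(x,x+sv+o(s))/s\to\sqrt{-g(v,v)}$ as $s$ decreases to $0$. Hence the conformal factor is one. ∎

The assumption on dimension is needed. In two-dimensional Minkowski space with null coordinates, $(u,v)\mapsto(\phi(u),v)$ is an order automorphism for every increasing homeomorphism $\phi$.

## 8. Hölder metrics

This section shows that the Lipschitz assumption is needed too. Here we allow continuous metrics, with the same definitions as before. We let a conformal factor degenerate and remove the degeneracy in two different ways. Sbierski [18] used this mechanism to construct inequivalent boundary extensions in dimension two; see also [6].

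**Theorem 8.1.** *For every $n\geq3$ there are two time-oriented Lorentzian manifolds $M_1$ and $M_2$ of dimension $n$ such that:*

(a) *their metrics lie in $W^{1,p}_{\mathrm{loc}}$ for all finite $p$, and hence in $C^{0,\alpha}_{\mathrm{loc}}$ for all $\alpha<1$;*

(b) *both are globally hyperbolic and have open cones;*

(c) *some homeomorphism $M_1\to M_2$ preserves order, time separation and volume, but is not locally Lipschitz;*

(d) *there is no conformal diffeomorphism $M_1\to M_2$.*

By (c), all three ordered locales of $M_1$ are isomorphic to those of $M_2$. What they fail to determine is the differentiable structure.

*Proof.* Use coordinates $(u,v,y)$ on $X=\mathbb R^2\times\mathbb R^{n-2}$. Choose a smooth $\Omega\colon\mathbb R^2\to[0,1]$ that equals $1$ outside a compact set and vanishes exactly at $(0,0)$ and $(0,1)$. Near each zero let it equal $\exp(-1/r^2)$, where $r$ is the distance to that zero. Off $\Sigma=\Omega^{-1}(0)\times\mathbb R^{n-2}$ we have the smooth metric
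$$g=-2\Omega\,du\,dv+|dy|^2,$$
with $\partial_u+\partial_v$ future directed. Put
$$\bar u=\int_0^u\Omega(s,v)\,ds,\qquad\bar v=\int_0^v\Omega(u,s)\,ds.$$
Both $(\bar u,v,y)$ and $(u,\bar v,y)$ are homeomorphisms $X\to\mathbb R^n$, and diffeomorphisms off $\Sigma$. Let $M_1$ and $M_2$ be $X$ with these respective global charts. With $A=\partial_v\bar u$ and $B=\partial_u\bar v$,
$$g=-2\,d\bar u\,dv+2A\,dv^2+|dy|^2=-2\,du\,d\bar v+2B\,du^2+|dy|^2.$$
So $g$ extends to a continuous Lorentzian metric on each $M_i$, time-oriented by the null field $\partial_{\bar u}$ or $\partial_{\bar v}$.

(a) In the chart $(\bar u,v)$, the partial derivatives of $A$ are the functions $\partial_v\log\Omega$ and $\partial_vA-A\,\partial_v\log\Omega$ of $(u,v)$. Both are $O(r^{-3})$, while the area element is $e^{-1/r^2}du\,dv$. So they lie in every $L^p_{\mathrm{loc}}$ with $p$ finite. They are the weak derivatives, since $A$ is continuous, and smooth off two points of the plane. The same holds for $B$.

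(c) Along a causal curve of either $M_i$, the functions $u$ and $v$ are locally nondecreasing off $\Sigma$. They take finitely many values on $\Sigma$, so they are nondecreasing throughout. The two components of $\Sigma$ are spacelike, so the curve meets each in at most one point. Hence, up to parametrisation, the causal curves of both $M_1$ and $M_2$ are the Lipschitz curves in $(u,v,y)$, parametrised by $u+v$, that satisfy
$$\dot u\geq0,\qquad\dot v\geq0,\qquad|\dot y|^2\leq2\Omega\,\dot u\dot v.\tag{7}$$
Indeed, the three notions agree off $\Sigma$, and in each chart the speed bound with respect to a local time function carries the Lipschitz property across two points.

So the identity of $X$ preserves order and time separation. It preserves volume because $\Sigma$ is null in both charts. It is not locally Lipschitz because $\partial u/\partial\bar u=1/\Omega$.

(b) Let $(q,y)\leq(q',y')$, and put $q_-=q-(\varepsilon,\varepsilon)$ with $\varepsilon>0$. Project a connecting causal curve to the plane, and prefix the segment from $q_-$ to $q$. The result has length $\int\sqrt{2\Omega\dot u\dot v}>|y'-y|$. Rescaling the two coordinates about $q_-$ moves its endpoint to any point near $q'$, and changes its length continuously. By (7), $(q_-,y)$ lies below a whole neighbourhood of $(q',y')$. With the time-reversed argument, this gives open cones.

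The curves (7) have bounded speed. So the intersection of the upset and downset of a small ball is a small causally convex open set. By convexity of the cones, they are also closed under uniform limits. Hence the order is closed and has compact intervals.

(d) Call a nonconstant compact causal curve a *ray* if no two of its points are related by $\ll$. Call an endpoint of a ray *regular* if near it there is a $C^1$ function $w$, with $dw\neq0$, that is nondecreasing along causal curves and constant along the ray. These notions are preserved by conformal diffeomorphisms.

Every ray in $M_2$ has a regular endpoint. Near an endpoint off $\Sigma$, the ray is a null geodesic of a smooth metric. We may then take for $w$ the retarded time of a timelike curve through a slightly earlier point of the extended geodesic. If both endpoints lie in $\Sigma$, then $u=0$ along the ray, and $w=u$ works.

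In $M_1$, consider the ray $u=0$, $y=0$, $0\leq v\leq1$, and suppose $w$ shows that one of its endpoints is regular. For $0<v_1<v_2<1$ near that endpoint and small $|u|$,
$$w(u,v_2,0)-w(u,v_1,0)\geq0,$$
with equality at $u=0$. Differentiating at $u=0$ shows that $\partial_uw=\Omega\,\partial_{\bar u}w$ is constant along the ray. Since $\Omega$ vanishes at the endpoint, the constant is zero. So at the endpoint $dw$ annihilates $\partial_{\bar u}$, as well as the tangent $\partial_v$ of the ray. Thus $dw$ is nonnegative on the causal cone and vanishes on the timelike vector $\partial_{\bar u}+\partial_v$. This forces $dw=0$, a contradiction. Hence this ray has no regular endpoint. ∎

## 9. Relation to causal sets

Causal set theory replaces a spacetime by the order on a random sample of its points. Its *Hauptvermutung* says that one such order cannot be typical of two macroscopically different spacetimes. We deduce an exact and an approximate version for Lipschitz metrics.

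For a spacetime $M$ of volume one, let $\nu_k(M)$ be the law of the relation $\{(i,j)\mid x_i\ll x_j\}$, where $x_1,\dots,x_k$ are independent and distributed by volume. The first step of the next proof is the sampling argument of Vershik used in [4].

**Theorem 9.1.** *Let $M$ and $N$ be strongly causal spacetimes of volume one. Then $\nu_k(M)=\nu_k(N)$ for all $k$ if and only if there is an isometric partial equivalence from $M$ to $N$ with null exceptional sets. If both are globally hyperbolic, the exceptional sets can be taken empty.*

*Proof.* Such a partial equivalence clearly makes the laws equal. Conversely, suppose they are equal. Then the relations on infinite samples have the same law too. Almost every infinite sample is injective and equidistributed, meaning that its empirical measures converge weakly to the volume. The relations arising from such sequences in $M$ form an analytic set of probability one, and likewise for $N$. So there are injective equidistributed sequences $(x_i)$ in $M$ and $(y_i)$ in $N$ with $x_i\ll x_j\iff y_i\ll y_j$.

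Both sequences are dense. Lemma 3.1(c) gives an isomorphism $\Psi\colon\operatorname{Fut}M\to\operatorname{Fut}N$ with $x_i\in U\iff y_i\in\Psi U$. Open upsets have null boundaries, so their volumes are limiting frequencies, and $\Psi$ preserves volume.

The cell $U\cap\neg V$ has volume $\operatorname{vol}U-\operatorname{vol}(U\cap V)$. So $C\mapsto C'$ preserves the volumes of cells, then of finite unions by inclusion–exclusion, and then of countable unions. Covering $N$ by countably many small cells shows that $M_0$ has volume one, and likewise $N_0$. By (6), the conformal map $h$ of Proposition 6.3 preserves the volume of every open set. So its conformal factor is one. The last claim also follows from Proposition 6.3. ∎

A bound on Lipschitz constants survives uniform limits, so we can pass to finite samples by compactness. Let $S$ be a closed manifold of dimension at least two, and $M=(0,1)\times S$. Let $\mathcal G$ be a set of Lipschitz Lorentzian metrics on $[0,1]\times S$ that is compact under uniform convergence. Assume that each has volume one, and that the first coordinate has timelike differential and increases to the future. Let $\mathcal G'$ be such a set for $M'=(0,1)\times S'$. We measure tensors on $M$ with a fixed Riemannian metric.

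**Corollary 9.2.** *For every compact $Q\subseteq M$ and $\varepsilon>0$ there is $k_0$ such that, for all $k\geq k_0$, $g\in\mathcal G$ and $g'\in\mathcal G'$, at least one of the following holds:*

(a) *some $C^1$-diffeomorphism $f\colon M\to M'$ satisfies $|f^*g'-g|<\varepsilon$ on $Q$;*

(b) *some property of unlabelled $k$-element orders has probability above $1-\varepsilon$ for $g$, and below $\varepsilon$ for $g'$.*

*Proof.* Causal curves have bounded speed with respect to the first coordinate, so all these metrics are globally hyperbolic on the open slabs.

Each $\nu_m$ is continuous on $\mathcal G$ and $\mathcal G'$. Indeed, let $g_j\to g$. The volume densities converge uniformly. If $x\ll y$ for $g$, a connecting piecewise smooth timelike curve stays timelike for large $j$. If $x\not\leq y$ for $g$, the same holds for large $j$, since limits of $g_j$-causal curves are $g$-causal. The remaining pairs have $y\in\partial I^+(x)$, and form a null set by Lemma 3.1(b).

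Suppose both alternatives fail for $g_j$, $g_j'$ and sample sizes $k_j\to\infty$. We may assume $g_j\to g$ and $g_j'\to g'$. If $\nu_m(g)=\nu_m(g')$ for all $m$, Theorem 9.1 gives an isometry $f$. Then $f^*g_j'-g_j\to0$ uniformly on $Q$, so (a) holds for large $j$.

Otherwise some relation on $m$ labelled points has different probabilities for $g$ and $g'$. Consider the fraction of injective $m$-tuples in a sample of size $k_j$ that realise it. This does not depend on the labelling, and its variance is at most $m^2/k_j$. Its means for $g_j$ and $g_j'$ have different limits. So (b) holds for large $j$ by Chebyshev's inequality. Either case is a contradiction. ∎

Unlike Madsen's theorem [12], this gives no rate. On the other hand it needs no curvature bound, and allows curvature concentrated on hypersurfaces.

## 10. Conclusion

We end with some questions that these results leave open.

- Malament's theorem covers smooth spacetimes that are merely distinguishing, whereas we assume strong causality. Does Corollary 7.2 hold for distinguishing Lipschitz spacetimes?
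- Theorems 7.1 and 8.1 locate the threshold among Hölder and Sobolev classes. They do not decide finer moduli of continuity, such as log-Lipschitz metrics.
- By Proposition 6.3, a globally hyperbolic spacetime contains a conformal copy of every strongly causal spacetime with the same ordered locale of regular open sets. Does every strongly causal spacetime have a largest extension of this kind? That would give a canonical notion of a spacetime without holes.
- Theorem 7.1 says when two spacetimes have the same ordered locale, but not which ordered locales arise. An intrinsic characterisation would amount to a point-free definition of conformal Lorentzian geometry.
- The estimates of Section 4 hold at finite scales. They might yield an explicit sample size in Corollary 9.2.
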